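\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\overline H}
\newcommand{\bF}{\overline F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Periodic approximation of ergodic constants]
{A short proof of the periodic approximation of ergodic constants
in stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardaliaguet and Souganidis showed that the effective nonlinearity of a
stationary ergodic viscous Hamilton-Jacobi or uniformly elliptic equation is
approximated by the ergodic constants of large periodized samples. We give a
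short proof, which examines the periodic corrector near a single extremum
after subtracting an explicit sum of functions of one variable. The same
argument yields their error estimates, with better exponents.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Cardaliaguet and Souganidis
\cite{CS} on the periodic approximation of the effective Hamiltonian of a
random, possibly degenerate, viscous Hamilton-Jacobi equation. The argument
also gives the other three theorems of \cite{CS}, namely the analogous result
for fully nonlinear uniformly elliptic equations and the two error estimates.

We first recall the background. Stochastic homogenization of convex
Hamilton-Jacobi equations is due to Souganidis \cite{S} and Rezakhanlou and
Tarver \cite{RT} in the first-order case, and to Lions and Souganidis
\cite{LS1} and Kosygina, Rezakhanlou and Varadhan \cite{KRV} in the viscous
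case. Other proofs are in \cite{LS2,ASo,AT}, and rates in \cite{ACS,AC}.
Caffarelli, Souganidis and Wang \cite{CSW} treated fully nonlinear uniformly
elliptic equations, for which rates were found in \cite{CaS,ASm}.
Periodization of linear equations was studied by Papanicolaou and Varadhan
\cite{PV}, Owhadi \cite{O} and Bourgeat and Piatnitski \cite{BP}; see Fischer
and Neukamm \cite{FN} for nonlinear equations in divergence form. For the
equations considered here, the only earlier proofs we know are those of
\cite{CS}. We now describe the two arguments informally.

\smallskip
\noindent{\it Viscous Hamilton-Jacobi-Bellman (HJB) equations:}
The effective Hamiltonian $\bH(p)$ is the almost sure limit of
$-\delta v^\delta$, where the approximate corrector
$v^\delta=v^\delta(x,\omega;p)$ solves
\begin{equation}\label{disc}
\delta v^\delta-\tr(A(x,\omega)D^2v^\delta)+H(p+Dv^\delta,x,\omega)=0
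\quad\text{in }\R^d .
\end{equation}
The periodization keeps $A$ and $H$ in a cube of side $L$, except in a layer of
width $\eta L$ along the boundary, and repeats the cube. The theorem says that
its ergodic constant $\bH_L(p)$ is asymptotically between $\bH(p)-O(\eta)$ and
$\bH(p)$. In \cite{CS}, one inequality is proved by cutting off $v^\delta$ to
make a periodic subsolution. The other uses uniform Lipschitz bounds for the
periodic correctors, compactness, homogenization in the inner cube and Jensen's
inequality. The error estimate takes a separate and longer argument with
sup-convolutions.

Here each inequality is read off near one point. Let $\chi$ be the periodic
corrector. At a minimum of $\chi$, either the equation gives
$\bH_L(p)\le\bH(p)$ at once, or there is room to compare $\chi$ with
$v^\delta$ in a small ball. For the other inequality we maximize $\chi-\psi$,
where $\psi$ is a periodic sawtooth. It is steep across the layer, so
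coercivity keeps the maximum out of the layer. Its teeth are oriented by a
subgradient of $\bH$, so that $\bH(p+D\psi)\ge\bH(p)-O(\eta)$ everywhere. The
same comparison in a small ball then finishes the proof. We need no estimate on
$\chi$ and no compactness, and the resulting inequalities are already
quantitative.

\smallskip
\noindent{\it Fully nonlinear uniformly elliptic equations:}
The proofs in \cite{CS} also start from an extremum of the corrector, and move
it away from the boundary of the cell using the Krylov-Safonov and Harnack
estimates and an Alexandroff-Bakelman-Pucci argument. We replace these steps by
one integration of the profile of the sawtooth. This gives a periodic $\psi$
that is very concave across the layer and satisfies $D^2\psi\le O(\eta)I$
everywhere.

\smallskip
The periodizations are those of \cite{CS}, as is the observation that
$v^\delta$ is almost a subsolution of the periodized HJB equation inside the
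cell. The comparison in a small ball is Evans' perturbed test function method
\cite{E1,E2}. Its quantitative use with approximate correctors goes back to
Capuzzo Dolcetta and Ishii \cite{CI}, and also appears in \cite{ACS,CS}. What
we add is the choice of the touching points and of the functions $\psi$.

\subsection*{Organization of the paper}
The rest of the introduction fixes the notation and two auxiliary functions.
Section~\ref{s2} proves the main theorem and Section~\ref{s3} deduces the error
estimate. Sections~\ref{s4} and~\ref{s5} do the same for elliptic equations.

\subsection*{Notation and conventions}
We write $Q_R=[-R/2,R/2)^d$, $B(x,r)$ for an open ball, and $\|X\|$ for the
Euclidean norm of a matrix. ``$L$-periodic'' means $L\Z^d$-periodic.
Differential inequalities are meant in the viscosity sense \cite{CIL}. The
constants $C$ depend only on $d$ and the constants in the hypotheses, unless we
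say otherwise. Results of \cite{CS} are numbered as in the arXiv version.

\subsection*{The probability setting}
The probability space $(\Omega,\mathcal F,\Prob)$ carries an ergodic group
$(\tau_z)_{z\in\R^d}$ of measure-preserving maps. A jointly measurable
coefficient $f$ is stationary if
$f(\cdot,x,\tau_z\omega)=f(\cdot,x+z,\omega)$. We omit $\omega$ once it is
fixed.

\subsection*{Two auxiliary functions}
The first defines the periodizations. For $\eta\in(0,1/4)$, let
$\zeta:\R^d\to[0,1]$ be smooth and $1$-periodic, with $\zeta=0$ in
$Q_{1-2\eta}$ and $\zeta=1$ in $Q_1\setminus Q_{1-\eta}$.

The second is used in the proofs. For $\eta\le1/16$, take a smooth $1$-periodic
$\theta:\R\to[0,1]$ with $|\theta'|\le2/\eta$, equal to $1$ within distance
$2\eta$ of $\frac12+\Z$ and to $0$ beyond distance $3\eta$. Set
$h=\theta-\int_0^1\theta$. Since $\int_0^1\theta\le6\eta<1/2$, we have
\begin{equation}\label{h1}
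h\ge-6\eta,\qquad |h'|\le2/\eta,
\end{equation}
and $h\ge1/2$ within distance $2\eta$ of $\frac12+\Z$. Hence
\begin{equation}\label{h2}
\text{if $x\in Q_1$ and $h(x_i)<1/2$ for all $i$, then }
B(x,\eta)\subset Q_{1-2\eta}.
\end{equation}
As $h$ has mean zero, there is a smooth $1$-periodic $g$ with $g''=h$.

\section{Periodic approximation of viscous HJB equations}\label{s2}

We recall the setting of \cite{CS}, state the theorem and prove it.

\subsection*{The hypotheses}
The Hamiltonian $H(p,x,\omega)$ is stationary and convex in $p$. For some
$\gamma>1$ and $C_1\ge1$, and all values of the variables,
\begin{equation}\label{H}
\begin{gathered}
C_1^{-1}|p|^\gamma-C_1\le H(p,x,\omega)\le C_1(|p|^\gamma+1),\\
|H(p,x,\omega)-H(p,y,\omega)|\le C_1(|p|^\gamma+1)|x-y|,\\
|H(p,x,\omega)-H(q,x,\omega)|\le C_1(|p|^{\gamma-1}+|q|^{\gamma-1}+1)|p-q|.
\end{gathered}
\end{equation}
The diffusion matrix is $A=\Sigma\Sigma^T$, where $\Sigma$ is stationary and
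\begin{equation}\label{A}
\|\Sigma(x,\omega)\|\le C_1,\qquad
\|\Sigma(x,\omega)-\Sigma(y,\omega)\|\le C_1|x-y|.
\end{equation}
(The bound on $\Sigma$ is tacit in \cite{CS}. It is used there, and it is a
standing assumption of the theory quoted next.)

We take the following facts from homogenization theory
\cite{LS1,LS2,ASo,AT}; they are also the starting point of \cite{CS}. For
$\delta\in(0,1)$, equation \eqref{disc} has a comparison principle and a unique
bounded solution. This solution is Lipschitz and, for some $C_2\ge1$,
\begin{equation}\label{lip}
|p+Dv^\delta(\cdot\,;p)|\le C_2(|p|+1).
\end{equation}
There is a convex $\bH$, obeying the bounds in the first line of \eqref{H},
such that for each $p$, almost surely,
$\sup_{Q_{1/\delta}}|\delta v^\delta(\cdot\,;p)+\bH(p)|\to0$ as $\delta\to0$.

By \eqref{H}, \eqref{lip} and comparison, $\delta v^\delta$ is locally
Lipschitz in $p$, uniformly in $\delta$, $x$ and $\omega$. The convergence at
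rational $p$ therefore implies that, almost surely, for every $K>0$,
\begin{equation}\label{hom}
\lim_{\delta\to0}\ \sup_{x\in Q_{1/\delta},\,|q|\le K}
|\delta v^\delta(x;q)+\bH(q)|=0 .
\end{equation}

\subsection*{The periodization}
Let $H_0(q)=C_3^{-1}|q|^\gamma-C_3$, with $C_3$ so large that
\begin{equation}\label{H0}
H_0(q)\le C_1^{-1}|p|^\gamma-C_1\ \big(\le\bH(p)\big)
\quad\text{whenever }|q|\le C_2(|p|+1).
\end{equation}
In particular $H_0\le H$ and $H_0\le\bH$. For $x\in Q_L$ set
\[
A_L(x)=(1-\zeta(x/L))A(x),\qquad
H_L(p,x)=(1-\zeta(x/L))H(p,x)+\zeta(x/L)H_0(p),
\]
and extend both $L$-periodically. We abbreviate
\[
\cH^p[u]=-\tr(AD^2u)+H(p+Du,x),\qquad
\cH^p_L[u]=-\tr(A_LD^2u)+H_L(p+Du,x).
\]
The ergodic constant $\bH_L(p)=\bH_L(p,\omega)$ is the number for which
$\cH^p_L[\chi]=\bH_L(p)$ has a continuous $L$-periodic solution $\chi$, the
corrector. Testing with constants at a maximum and a minimum of $\chi$ gives
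\begin{equation}\label{crude}
H_0(p)\le\bH_L(p)\le C_1(|p|^\gamma+1).
\end{equation}

\subsection*{The approximation result}
The following is Theorem 2.1 of \cite{CS}.

\begin{thm}\label{main}
Under the hypotheses above, there is a constant $C$ such that, almost surely,
for all $p\in\R^d$ and $\eta\in(0,1/4)$,
\[
\limsup_{L\to\infty}\bH_L(p,\omega)\le\bH(p)\le
\liminf_{L\to\infty}\bH_L(p,\omega)+C(|p|^\gamma+1)\eta .
\]
\end{thm}

\subsection*{The proof of Theorem \ref{main}}
We prove one deterministic lemma for each inequality. Both use the usual
comparison principle in the following form, whose proof is recalled at the end
of the section.

\begin{lem}\label{comp}
Let $B$ be a ball with center $x_0$, and let $u,w\in C(\overline B)$, one of
them Lipschitz, satisfy $\cH_L^p[u]\le a$ and $\cH_L^p[w]\ge b$ in $B$, for
constants $a,b$. If $(u-w)(x_0)>\max_{\partial B}(u-w)$, then $b\le a$.
\end{lem}

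Fix $\omega$, $p$, $\eta$, $L$ and $\delta\in(0,1)$. Put $\ell=\eta L$ and
$K=M(|p|+1)$, where the constant $M\ge4$ is chosen in the proof of
Lemma~\ref{lower} and depends only on the hypotheses. Write
$v_q=v^\delta(\cdot\,;q)$ and
\[
E=\sup_{x\in Q_L,\,|q|\le K}|\delta v_q(x)+\bH(q)| .
\]
In the two lemmas we assume that $\beta\in(0,1]$ satisfies
\begin{equation}\label{beta}
E\le\beta,\qquad 8E<\delta\ell\beta^2,\qquad \ell\beta\ge1 .
\end{equation}
Then, for $|q|\le K$,
\begin{equation}\label{vq}
\bH(q)-\beta\le\cH^q[v_q]\le\bH(q)+\beta\ \text{ inside }Q_L,
\qquad \osc_{Q_L}v_q<\ell\beta^2/4 .
\end{equation}
Given a point $x_0$, we localize with $B=B(x_0,\beta\ell/2)$ and
$\phi(x)=|x-x_0|^2/\ell$, for which
\begin{equation}\label{phi}
\phi>\osc_{Q_L}v_q\ \text{ on }\partial B,\qquad
|D\phi|+\|D^2\phi\|\le C\beta\ \text{ in }B .
\end{equation}
Finally, by \eqref{H}, \eqref{A} and \eqref{lip}, adding to $v_q$ a smooth
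function whose first and second derivatives are bounded by $CK\beta$ changes
$\cH^q_L[v_q]$ by at most $CK^\gamma\beta$. This is valid in the viscosity
sense, since the smooth function can be moved to the test function.

\begin{lem}[The upper bound]\label{upper}
If \eqref{beta} holds, then $\bH_L(p)\le\bH(p)+CK^\gamma\beta$.
\end{lem}

\begin{proof}
Let $x_0\in Q_L$ be a minimum point of $\chi$. If $x_0\notin Q_{L(1-\eta)}$,
then $\zeta(x_0/L)=1$, and testing with a constant gives
$\bH_L(p)\le H_0(p)\le\bH(p)$.

Otherwise $B\subset Q_L$. There $\cH^p_L[v_p]$ is a convex combination of
$\cH^p[v_p]$ and $H_0(p+Dv_p)$, so it is at most $\bH(p)+\beta$ by \eqref{vq},
\eqref{lip} and \eqref{H0}. Hence
$\cH^p_L[v_p-\phi]\le\bH(p)+CK^\gamma\beta$ in $B$. By \eqref{phi} and the
choice of $x_0$, the function $v_p-\phi-\chi$ is larger at $x_0$ than on
$\partial B$, and Lemma~\ref{comp} gives the claim.
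\end{proof}

\begin{lem}[The lower bound]\label{lower}
If \eqref{beta} holds, then $\bH_L(p)\ge\bH(p)-CK^\gamma(\eta+\beta)$.
\end{lem}

\begin{proof}
By \eqref{crude} we may assume that $\eta\le1/16$. Let $e$ be a subgradient of
$\bH$ at $p$; the growth of $\bH$ gives $|e|\le CK^{\gamma-1}$. Choose signs
$s_i\in\{-1,1\}$ with $s_ie_i=|e_i|$, and define the $L$-periodic sawtooth
\[
\psi(x)=KL\sum_{i=1}^ds_i\,g'(x_i/L).
\]
Then $\partial_i\psi=Ks_ih(x_i/L)$ and $\|D^2\psi\|\le CK/\ell$. Let
$x_0\in Q_L$ be a maximum point of $\chi-\psi$ and put $q=p+D\psi(x_0)$. Since
$h\ge-6\eta$,
\begin{equation}\label{tilt}
\bH(q)\ge\bH(p)+e\cdot D\psi(x_0)\ge\bH(p)-CK^\gamma\eta .
\end{equation}

We claim that $x_0$ is away from the layer. Testing the equation of $\chi$ with
$\psi$, and using \eqref{crude} and $\ell\ge1$, we find
\[
H_0(q)\le H_L(q,x_0)\le\bH_L(p)+\tr(A_LD^2\psi)(x_0)\le C(|p|^\gamma+1)+CK .
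\]
Thus $|q|\le(CM)^{1/\gamma}(|p|+1)$, with $C$ independent of $M$. As
$\gamma>1$, we can fix $M$ so that this gives $|q|\le K/4$. Then
$|D\psi(x_0)|\le|q|+|p|<K/2$, so $h((x_0)_i/L)<1/2$ for every $i$. By
\eqref{h2}, $B\subset Q_{L(1-2\eta)}$, where the periodized and the original
equations coincide.

Let $w=v_q+\psi+\phi$. In $B$ the function $\rho=\psi-(q-p)\cdot x+\phi$ has
first and second derivatives bounded by $CK\beta$. Therefore \eqref{vq} gives
\[
\cH^p_L[w]=\cH^q_L[v_q+\rho]\ge\bH(q)-CK^\gamma\beta\quad\text{in }B .
\]
By \eqref{phi} and the choice of $x_0$, the function $\chi-w$ is larger at
$x_0$ than on $\partial B$. Lemma~\ref{comp} yields
$\bH_L(p)\ge\bH(q)-CK^\gamma\beta$, and we conclude with \eqref{tilt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\omega$ for which \eqref{hom} holds, fix $\beta\in(0,1]$, and take
$\delta=1/L$. As $L\to\infty$ we have $E\to0$ and $\ell\to\infty$, while
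$\delta\ell=\eta$. So \eqref{beta} holds for all large $L$. Apply the two
lemmas, and let $L\to\infty$ and then $\beta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
Let $(x,y)$ maximize $u(x)-w(y)-|x-y|^2/(2\sigma)$ over
$\overline B\times\overline B$. As $\sigma\to0$, we have $|x-y|^2/\sigma\to0$,
and $x,y$ accumulate at maximum points of $u-w$, which lie in $B$
\cite[Lemma 3.1]{CIL}. The vector $\xi=(x-y)/\sigma$ stays bounded, because $u$
or $w$ is Lipschitz. By \cite[Theorem 3.2]{CIL}, the inequalities for $u$ and
$w$ can be evaluated at $(\xi,X,x)$ and $(\xi,Y,y)$, for symmetric matrices
with
\begin{equation}\label{mat}
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\frac3\sigma
\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
The square root of a smooth nonnegative periodic function is Lipschitz, so
$A_L=\Sigma_L\Sigma_L^T$ with $\Sigma_L$ Lipschitz. Subtracting the two
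inequalities gives
\[
b-a\le\frac3\sigma\|\Sigma_L(x)-\Sigma_L(y)\|^2
+H_L(p+\xi,y)-H_L(p+\xi,x)\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Error estimates for viscous HJB equations}\label{s3}

The two lemmas turn a rate in \eqref{hom} into a rate for $\bH_L$. As in
\cite{CS}, assume that there is $a\in(0,1)$ such that, for all $K,m>0$,
\begin{equation}\label{rate}
\Prob\Big[\sup_{x\in Q_{\delta^{-m}},\,|q|<K}
|\delta v^\delta(x;q)+\bH(q)|>\delta^a\Big]\le c^{K,m}(\delta),
\end{equation}
where $c^{K,m}(\delta)\to0$ as $\delta\to0$. Estimates of this kind are proved
in \cite{ACS,AC}, under finite range of dependence and further conditions on
$H$. Case (i) below is Theorem 3.1 of \cite{CS}. Case (ii) has a better
exponent.

\begin{thm}
Assume the hypotheses of Section~\ref{s2} and \eqref{rate}. Let either
\[
\text{\rm(i)}\ \ \eta=L^{-\frac{a}{4(a+1)}},\ m=2(a+1),
\qquad\text{or}\qquad
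\text{\rm(ii)}\ \ \eta=L^{-a/3},\ m=1 .
\]
For each $R>0$ there is $C=C(R)$ such that, for all $L$ with $\eta<1/4$,
\[
\Prob\Big[\sup_{|p|\le R}|\bH_L(p,\cdot)-\bH(p)|>C\eta\Big]
\le c^{C,m}(L^{-1/m}).
\]
\end{thm}

\begin{proof}
Take $C>M(R+1)$, $\delta=L^{-1/m}$ and $\beta=3\eta$. Outside an event of
probability at most $c^{C,m}(\delta)$, we have $E\le\delta^a$ for all
$|p|\le R$. Then \eqref{beta} holds provided that
\[
\delta^a\le\eta,\qquad \delta^a\le\delta L\eta^3,\qquad L\eta^2\ge1 .
\]
In case (i) these follow from $\delta^a=\eta^2$, $\delta\ge L^{-1/2}$ and
$\eta\ge L^{-1/8}$. In case (ii) they follow from $\delta^a=\eta^3$,
$\delta L=1$ and $\eta\ge L^{-1/3}$. Lemmas~\ref{upper} and~\ref{lower} now
give the result, if $C$ is large enough.
\end{proof}

\section{Periodic approximation of uniformly elliptic equations}\label{s4}

We follow the same plan, with ellipticity in the role of coercivity.

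\subsection*{The hypotheses}
Let $F(X,x,\omega)$ be stationary and continuous in $(X,x)$, with
$F(0,\cdot,\cdot)$ bounded. Assume that, for some $0<\lambda\le\Lambda$ and all
$Y\ge0$,
\begin{equation}\label{ell}
-\Lambda\|Y\|\le F(X+Y,x,\omega)-F(X,x,\omega)\le-\lambda\|Y\| .
\end{equation}
Assume also the structure condition of \cite{CIL}: for each symmetric $P$ there
is a modulus $\varrho$ such that \eqref{mat} implies
\begin{equation}\label{struct}
F(P+Y,y,\omega)-F(P+X,x,\omega)\le\varrho\big(|x-y|^2/\sigma+|x-y|\big).
\end{equation}
(The two terms on the left are interchanged in the arXiv version of \cite{CS};
the order above is the one compatible with \eqref{ell}.) With \eqref{struct} in
its last line, the proof of Lemma~\ref{comp} applies to the operator
$F(P+D^2u,Lx)$, and neither function needs to be Lipschitz.

Let $v^L$ be the bounded solution of $v^L+F(P+D^2v^L,Lx,\omega)=0$ in $\R^d$.
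By the homogenization theorem of \cite{CSW}, there is an effective operator
$\bF$ such that, for each $P$, almost surely,
\begin{equation}\label{homF}
E_L:=\sup_{Q_1}|v^L+\bF(P)|\to0\quad\text{as }L\to\infty .
\end{equation}

\subsection*{The periodization}
Let $F_0(X)$ satisfy \eqref{ell}, and let $\zeta$ correspond to
$\eta=\eta_L\in(0,1/4)$. Set
\[
F_L(X,x)=(1-\zeta(x/L))F(X,x)+\zeta(x/L)F_0(X)\quad\text{for }x\in Q_L,
\]
and extend $F_L$ $L$-periodically. It again satisfies \eqref{ell}. After
rescaling the cell to unit size, its ergodic constant $\bF_L(P)$ is the number
for which
\[
F_L(P+D^2\chi,Lx)=\bF_L(P)\quad\text{in }\R^d
\]
has a continuous $1$-periodic solution $\chi$.

\subsection*{The approximation result}
The following is Theorem 4.1 of \cite{CS}.

\begin{thm}\label{mainF}
Under the hypotheses above, if $\eta_L\to0$, then for each $P$, almost surely,
$\bF_L(P,\omega)\to\bF(P)$ as $L\to\infty$.
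\end{thm}

In view of \eqref{homF}, this follows from a deterministic estimate.

\begin{prop}\label{propF}
For each $P$ there is $C=C(P)$ such that, for all $L$ and $\omega$,
\[
|\bF_L(P)-\bF(P)|\le C\big(\eta_L+E_L^{1/3}\big).
\]
\end{prop}

\begin{proof}
Let $N>0$ bound $|F(P,\cdot,\cdot)|$ and $|F_0(P)|$. Comparison with constants
shows that $N$ also bounds $|\bF(P)|$ and $|\bF_L(P)|$. Put
$\eta=\max(\eta_L,E_L^{1/3})$. We may assume that
$\eta\le\lambda/(24\sqrt d\,\Lambda)$, since otherwise the claim is trivial.
Note that $F_L=F$ in $Q_{L(1-2\eta)}$. With $h$ and $g$ built for this $\eta$,
and $K=9N/\lambda$, set
\[
\psi(x)=-K\sum_{i=1}^dg(x_i).
\]
Then $D^2\psi=6K\eta I-Y$, where $Y(x)=K\diag(h(x_i)+6\eta)\ge0$ by \eqref{h1}.

Let $x_0\in Q_1$ be a maximum point of $\chi-\psi$. Testing with $\psi$ and
using \eqref{ell} gives
\[
N\ge F_L(P+D^2\psi(x_0),Lx_0)\ge-N-\lambda K/4+\lambda\|Y(x_0)\| .
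\]
Hence $\|Y(x_0)\|<K/2$, and \eqref{h2} shows that
$B=B(x_0,\eta)\subset Q_{1-2\eta}$. In $B$, therefore, $\chi$ solves
$F(P+D^2\chi,Lx)=\bF_L(P)$.

Let $\phi=3\eta|x-x_0|^2$ and $w=v^L+\psi+\phi$. Since
$D^2(\psi+\phi)\le6(K+1)\eta I$,
\[
F(P+D^2w,Lx)\ge\bF(P)-E_L-C\eta\quad\text{in }B .
\]
On $\partial B$ we have $\phi=3\eta^3>2E_L\ge\osc_{Q_1}v^L$, so $\chi-w$ is
larger at $x_0$ than on $\partial B$. Comparison gives
$\bF_L(P)\ge\bF(P)-C\eta$. The opposite inequality is proved in the same way,
using a minimum point of $\chi+\psi$ and the function $v^L-\psi-\phi$.
\end{proof}

\section{Error estimates for uniformly elliptic equations}\label{s5}

Fix $P$, and assume that \eqref{homF} holds with a rate:
\begin{equation}\label{rateF}
\Prob[E_L>r(L)]\le c(L),\qquad\text{where } r(L)\to0 \text{ and } c(L)\to0 .
\end{equation}
See \cite{CaS,ASm} for such rates. (In \cite{CS} the supremum is taken over
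$B(0,5)$, which covers $Q_1$ when $d\le100$. For larger $d$, covering $Q_1$ by
translates multiplies $c(L)$ by a dimensional constant, by stationarity.)

\begin{thm}
Assume the hypotheses of Section~\ref{s4} and \eqref{rateF}. There is $C=C(P)$
such that, whenever $\eta_L\le r(L)^{1/3}$,
\[
\Prob\big[\,|\bF_L(P,\cdot)-\bF(P)|>C\,r(L)^{1/3}\,\big]\le c(L).
\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{propF} on the event $\{E_L\le r(L)\}$.
\end{proof}

The choice $\eta_L=r(L)^{d/(2d+1)}$ of \cite[Theorem 5.1]{CS} is admissible,
because $d/(2d+1)\ge1/3$. The error $r(L)^{1/(2d+1)}$ obtained there thus
becomes $r(L)^{1/3}$, and the additional assumption that $\varrho$ is linear is
not needed.

\end{document}
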